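\documentclass[12pt]{amsart}
\usepackage[centering, hmargin=1in, vmargin=1in]{geometry}
\usepackage{amsmath, amssymb, amscd, mathrsfs, bm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{conventions}{Conventions}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Syzygies, multigraded regularity and two Koszul differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hering, Schenck and Smith used multigraded regularity to find tensor
  products of globally generated line bundles that satisfy $(N_p)$.
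  We give a short, self-contained proof of their theorem over any
  field.  Regularity is used once, to show that the Koszul complex of
  each factor is exact on global sections.  A chase around one
  commutative square then passes this exactness from the factors to
  their product.
\end{abstract}

\maketitle

\section{Introduction}

As a line bundle becomes more positive, the equations of the
corresponding embedding, and the relations among them, become simpler.
The usual measure of this comes from \cite{GreenLazarsfeld}.  For a
globally generated line bundle $L$ on a projective variety $X$, regard
$R := \bigoplus_{t \geq 0} H^0(X,L^t)$ as a graded module over
$S := \Sym^{\bullet} H^0(X,L)$, and write $E_{\bullet}$ for its minimal
free resolution.  \emph{Property $(N_p)$} holds for $L$ when
$E_0 \cong S$ and, for $1 \leq a \leq p$, all generators of $E_a$ have
degree $a+1$.  For instance, $(N_1)$ says that $R$ is the quotient of
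$S$ by an ideal generated by quadrics.

The model result is Theorem~2.2 in \cite{GreenII}: the line bundle
$\mathscr{O}_{\mathbb{P}^n}(d)$ satisfies $(N_p)$ once $d \geq p$.
Theorem~1.3 in \cite{GallegoPurnaprajna} gives a version for powers of
one line bundle on an arbitrary variety, with a bound in terms of
Castelnuovo-Mumford regularity, and \cite{HSS} treats products of
several line bundles.  Our aim is to simplify the proof of this last
result.

To state it, let $B_1, \dotsc, B_{\ell}$ be globally generated line
bundles on $X$, and let $\cB \subseteq \Pic(X)$ consist of the products
$B^{\bm{u}} := B_1^{u_1} \otimes \dotsb \otimes B_{\ell}^{u_{\ell}}$
with $\bm{u} \in \mathbb{N}^{\ell}$.  Write
$|\bm{u}| := u_1 + \dotsb + u_{\ell}$.  Call a coherent sheaf
$\mathscr{F}$ \emph{regular} if
$H^{|\bm{u}|}(X, \mathscr{F} \otimes B^{-\bm{u}}) = 0$ for every nonzero
$\bm{u} \in \mathbb{N}^{\ell}$.  This notion originates in
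\cite{MaclaganSmith}, and it is called $\mathscr{O}_X$-regularity in
\cite{HSS}.

\begin{theorem}
  \label{thm:main}
  Choose $\bm{w}_1, \bm{w}_2, \dotsc \in \mathbb{N}^{\ell}$ so that
  $B^{\bm{w}_i} \otimes B_j^{-1}$ belongs to $\cB$ for all $i$ and
  $j$, and let $\bm{m}_i := \bm{w}_1 + \dotsb + \bm{w}_i$.  Assume that
  $B^{\bm{m}_1}$ is regular.  Then, for every $p \geq 1$, the line
  bundle $B^{\bm{m}_p}$ has property $(N_p)$.
\end{theorem}

In characteristic zero, this is Theorem~1.1 in \cite{HSS}.  The proof
there, which follows \cite{GallegoPurnaprajna}, has four ingredients:
a multigraded Mumford theorem for all coherent sheaves, proved by
cutting down the support; a criterion for $(N_p)$ involving the
cohomology of the exterior powers of the kernel bundle $M_L$; the
splitting of exterior powers off tensor powers; and an inductive bound
on the regularity of $M_L^{\otimes q}$.  The recent generalization in
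\cite{Dutta} also works with tensor products of kernel bundles in
characteristic zero; for the criterion in other characteristics, see
\S3 of \cite{Caucci}.

Our proof needs no general sections, no bundle $M_L$ and no tensor
powers of vector bundles.  One short exact sequence shows that the
Koszul complex of each $B_j$ is exact on global sections
(Lemma~\ref{lem:regular}).  The rest is linear algebra with two
commuting differentials (Proposition~\ref{pro:transfer}): the
Koszul cycles of $L$ in the relevant degrees are sums of multiples of
cycles by sections of $L$, and every such multiple is a boundary.

Several of the ideas have earlier sources.  Proving $(N_p)$ by bounding
the generators of the Koszul cycles is the strategy of \S2 in
\cite{BCR}, which is the work closest to ours; see also
\cite{BCRcycles, LameiNemati}.  Those papers deal with algebras
generated by linear forms, which our section rings need not be, and
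\cite{BCR} obtains its bound from the regularity of modules of cycles.
We replace such estimates by a direct chase, of the kind used to
balance $\Tor$.  Multiplying by one factor of $L$ at a time, and
exchanging the two line bundles in the initial case, are devices from
\cite{GallegoPurnaprajna, HSS}.  Lemma~\ref{lem:regular} adapts the
Koszul complex proof of Mumford's theorem in \S1.8 of \cite{PAG}.

Since the chase involves no higher cohomology, it also applies when no
regularity is assumed.

\begin{corollary}
  \label{cor:product}
  Let $p \geq 1$ and, for $1 \leq j \leq \ell$, let $A_j$ be a globally
  generated line bundle with property $(N_p)$ on a projective variety
  $X_j$.  If $d_j \geq p$ for all $j$, then
  $A_1^{d_1} \boxtimes \dotsb \boxtimes A_{\ell}^{d_{\ell}}$ has
  property $(N_p)$ on $X_1 \times \dotsb \times X_{\ell}$.
\end{corollary}

For one smooth complex variety, this is a theorem from \cite{Rubei}.
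For products of projective spaces, it is Corollary~1.5 in \cite{HSS},
which \cite{BCRcycles} improves by one when the characteristic is zero
or large.  We also recover the toric application, Corollary~1.2 in
\cite{HSS}, for $p \geq 1$ and over any field.

\begin{corollary}
  \label{cor:toric}
  Let $A$ be an ample line bundle on a projective toric variety of
  dimension $n \geq 1$.  Then $A^d$ has property $(N_p)$ whenever
  $p \geq 1$ and $d \geq n-1+p$.
\end{corollary}

\begin{conventions}
  The ground field $\Bbbk$ is arbitrary and $0 \in \mathbb{N}$.  All
  that we require of a variety $X$ is that it be projective with
  $H^0(X,\mathscr{O}_X) = \Bbbk$, an equality that is part of the
  condition $E_0 \cong S$.  We abbreviate $H^i(X,\mathscr{F})$ to
  $H^i(\mathscr{F})$, and negative exterior powers are zero.
\end{conventions}

\section{Multigraded Regularity and Koszul Complexes}

This section contains the only sheaf cohomology in the proof.  Given
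line bundles $L$ and $N$, set $V := H^0(L)$.  The Koszul differential
of $L$ is the map
\begin{align*}
  \partial \colon \Wedge^{a} V \otimes H^0(N) &\longrightarrow
  \Wedge^{a-1} V \otimes H^0(N \otimes L) \, , \\
  v_1 \wedge \dotsb \wedge v_a \otimes s &\longmapsto
  \textstyle\sum_{i} (-1)^{i-1} \, v_1 \wedge \dotsb \wedge
  \widehat{v_i} \wedge \dotsb \wedge v_a \otimes v_i s \, .
\end{align*}
It satisfies $\partial^2 = 0$ and
\begin{equation}
  \label{eq:homotopy}
  \partial(v \wedge z) + v \wedge \partial z = vz
  \qquad \text{for all $v \in V$.}
\end{equation}
Let $K_a(N;L)$ be the homology in the middle of the complex
\[
  \Wedge^{a+1} V \otimes H^0(N) \longrightarrow
  \Wedge^{a} V \otimes H^0(N \otimes L) \longrightarrow
  \Wedge^{a-1} V \otimes H^0(N \otimes L^2) \, .
\]

\begin{lemma}
  \label{lem:regular}
  If $N$ is a regular line bundle and $1 \leq j \leq \ell$, then
  $N \otimes B_j$ is regular and $K_b(N;B_j) = 0$ for all $b \geq 0$.
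\end{lemma}

\begin{proof}
  Set $W := H^0(B_j)$, and let $\mathscr{F}_b$ be the kernel of the
  Koszul differential of sheaves
  $\Wedge^{b} W \otimes N \otimes B_j \to
  \Wedge^{b-1} W \otimes N \otimes B_j^2$.  Near any point, some
  element of $W$ generates $B_j$, so the identity \eqref{eq:homotopy}
  shows that the Koszul complex of sheaves is exact.  For $b \geq 0$,
  we therefore have an exact sequence
  \[
    0 \longrightarrow \mathscr{F}_{b+1} \otimes B_j^{-1}
    \longrightarrow \Wedge^{b+1} W \otimes N \longrightarrow
    \mathscr{F}_b \longrightarrow 0 \, .
  \]
  The middle term is regular, so for $|\bm{u}| = i > 0$ the group
  $H^i(\mathscr{F}_b \otimes B^{-\bm{u}})$ embeds in
  $H^{i+1}(\mathscr{F}_{b+1} \otimes B_j^{-1} \otimes B^{-\bm{u}})$.
  Thus $\mathscr{F}_b$ is regular if $\mathscr{F}_{b+1}$ is.  As
  $\mathscr{F}_b = 0$ for $b > \dim W$, every $\mathscr{F}_b$ is
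  regular, including $\mathscr{F}_0 = N \otimes B_j$.  Moreover,
  $H^1(\mathscr{F}_{b+1} \otimes B_j^{-1}) = 0$, so
  $\Wedge^{b+1} W \otimes H^0(N) \to H^0(\mathscr{F}_b)$ is onto.  Its
  cokernel is $K_b(N;B_j)$.
\end{proof}

\section{Proof of the Main Theorem}

We first restate $(N_p)$.  Computing $\Tor$ with the Koszul resolution
of $\Bbbk$ gives $K_a(L^t;L) = \Tor_a^S(R,\Bbbk)_{a+t+1}$, which counts
the generators of $E_a$ in degree $a+t+1$; see \S1.b in \cite{GreenI}.
Since $S \to R$ is bijective in degrees at most $1$, the module $E_0$
has one generator in degree $0$ and none in degree $1$, and minimality
puts the generators of $E_a$ in degrees at least $a+1$ when $a \geq 1$.
Hence
\begin{equation}
  \label{eq:Np}
  \text{$L$ satisfies $(N_p)$} \quad \Longleftrightarrow \quad
  \text{$K_a(L^t;L) = 0$ for $0 \leq a \leq p$ and $t \geq 1$.}
\end{equation}

Take $\bm{w}_i$ and $\bm{m}_i$ as in the first sentence of
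Theorem~\ref{thm:main}.  Set $\cB_0 := \cB$ and
$\cB_a := B^{\bm{m}_a} \otimes \cB$ for $a \geq 1$.  The sets
$\cB_0 \supseteq \cB_1 \supseteq \dotsb$ are stable under tensoring
with $\cB$, and the condition on $\bm{w}_a$ gives
$\cB_a \otimes B_j^{-1} \subseteq \cB_{a-1}$.

\begin{proposition}
  \label{pro:transfer}
  Fix $p \geq 1$ and suppose that
  \begin{equation}
    \tag{$\dagger$}
    K_b(N;B_j) = 0 \quad \text{for all $N \in \cB_1$,
      $1 \leq j \leq \ell$ and $0 \leq b \leq p$.}
  \end{equation}
  Then $K_a(N;L) = 0$ for all $L \in \cB_1$, $0 \leq a \leq p$ and
  $N \in \cB_a$.
\end{proposition}

\begin{proof}
  Fix $L \in \cB_1$ and set $V := H^0(L)$.  For each $j$, which we
  suppress from the notation, set $W := H^0(B_j)$ and
  $C_{a,b}(N) := \Wedge^{a} V \otimes \Wedge^{b} W \otimes H^0(N)$.
  The Koszul differentials of $L$ and of $B_j$ give maps
  \[
    \partial \colon C_{a,b}(N) \longrightarrow C_{a-1,b}(N \otimes L)
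    \qquad \text{and} \qquad
    \delta \colon C_{a,b}(N) \longrightarrow C_{a,b-1}(N \otimes B_j)
  \]
  with $\partial \delta = \delta \partial$.  We prove two statements
  together, by induction on $a \leq p$.
  \begin{enumerate}
  \item[$(1_a)$] For all $j$, $N \in \cB_a \cap \cB_1$ and
    $0 \leq b \leq p-a$, each $z \in C_{a,b}(N \otimes B_j)$ with
    $\partial z = 0$ and $\delta z = 0$ is the image under $\delta$ of
    a $\partial$-cycle in $C_{a,b+1}(N)$.
  \item[$(2_a)$] $K_a(N;L) = 0$ for all $N \in \cB_a$.
  \end{enumerate}
  Statement $(1_0)$ is the hypothesis $(\dagger)$, because $\partial$
  vanishes on $C_{0,b}$.

  We first show that $(1_a)$ implies $(2_a)$.  Let $Z_a(N)$ be the
  space of $\partial$-cycles in $\Wedge^a V \otimes H^0(N)$.  The case
  $b = 0$ of $(1_a)$ says that
  $Z_a(N \otimes B_j) = H^0(B_j) \cdot Z_a(N)$.  Applying this to one
  factor of $D$ at a time, we get
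  \[
    Z_a(N \otimes D) = H^0(D) \cdot Z_a(N) \qquad
    \text{for $N \in \cB_a \cap \cB_1$ and $D \in \cB$.}
  \]
  For $a = 0$, use the pair $(L,N)$ in place of $(N,D)$ to obtain
  $H^0(L \otimes N) = H^0(N) \cdot V$, which is $(2_0)$.  For
  $a \geq 1$, we have $\cB_a \subseteq \cB_1$, and we take $D = L$.
  Then $Z_a(N \otimes L)$ is spanned by the products $vz$ with
  $v \in V$ and $z \in Z_a(N)$.  By \eqref{eq:homotopy}, each
  $vz = \partial(v \wedge z)$ is a boundary, which proves $(2_a)$.

  Now let $a \geq 1$ and assume $(1_{a-1})$ and $(2_{a-1})$.  Given $N$
  and $z$ as in $(1_a)$, set $N' := N \otimes B_j^{-1}$.  Then
  $N' \in \cB_{a-1}$ and $N' \otimes L \in \cB_{a-1} \cap \cB_1$.  We
  chase the diagram
  \[
    \begin{CD}
      C_{a,b+2}(N') @>{\delta}>> C_{a,b+1}(N) @>{\delta}>>
      C_{a,b}(N \otimes B_j) \\
      @V{\partial}VV @V{\partial}VV \\
      C_{a-1,b+2}(N' \otimes L) @>{\delta}>> C_{a-1,b+1}(N \otimes L)
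    \end{CD}
  \]
  By $(\dagger)$, we have $z = \delta y$ for some $y \in C_{a,b+1}(N)$.
  The element $\partial y$ is killed by $\partial$, and also by
  $\delta$ because $\delta \partial y = \partial z = 0$.  So
  $(1_{a-1})$, applied to $N' \otimes L$ and $b+1$, gives
  $\partial y = \delta y'$ for a $\partial$-cycle
  $y' \in C_{a-1,b+2}(N' \otimes L)$.  By $(2_{a-1})$, applied to $N'$,
  we have $y' = \partial x$ for some $x \in C_{a,b+2}(N')$.  Then
  \[
    \partial(y - \delta x) = \partial y - \delta y' = 0
    \qquad \text{and} \qquad \delta(y - \delta x) = z \, ,
  \]
  which proves $(1_a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:regular}, every member of $\cB_1$ is regular and
  $(\dagger)$ holds.  For $L := B^{\bm{m}_p}$, all the powers $L^t$
  with $t \geq 1$ lie in $\cB_p$, and hence in $\cB_a$ for $a \leq p$.
  Proposition~\ref{pro:transfer} gives the vanishing in \eqref{eq:Np}.
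\end{proof}

\section{Applications to Products and Toric Varieties}

The first corollary uses Proposition~\ref{pro:transfer} directly,
without Lemma~\ref{lem:regular}.

\begin{proof}[Proof of Corollary~\ref{cor:product}]
  Let $B_j$ be the pullback of $A_j$ to the product.  Take
  $\bm{w}_1 := (d_1-p+1, \dotsc, d_{\ell}-p+1)$ and
  $\bm{w}_i := (1, \dotsc, 1)$ for $i \geq 2$, so that
  $\bm{m}_p = (d_1, \dotsc, d_{\ell})$.  Each member of $\cB_1$ has the
  form $B^{\bm{u}}$ with all $u_i \geq 1$, and the K\"unneth formula
  gives
  \[
    K_b(B^{\bm{u}};B_j) \cong K_b(A_j^{u_j};A_j) \otimes
    \textstyle\bigotimes_{i \neq j} H^0(X_i, A_i^{u_i}) \, .
  \]
  This vanishes for $b \leq p$ by \eqref{eq:Np}, so $(\dagger)$ holds.
  Now apply Proposition~\ref{pro:transfer} to $L := B^{\bm{m}_p}$ and
  $N := L^t$, and use \eqref{eq:Np} again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
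  On a complete toric variety over any field, ample line bundles are
  globally generated, and globally generated line bundles have no
  higher cohomology; see \S\S6--7 of \cite{Danilov}.  Take $\ell = 1$,
  $B_1 := A$, $\bm{w}_1 := d-p+1 \geq n$ and $\bm{w}_i := 1$ for
  $i \geq 2$.  The group $H^i(A^{\bm{w}_1 - i})$ vanishes for
  $1 \leq i \leq n$ because the exponent is nonnegative, and for
  $i > n$ by dimension.  Hence $A^{\bm{w}_1}$ is regular and
  Theorem~\ref{thm:main} applies.
\end{proof}

We close with an example in which $(\dagger)$ holds but the regularity
hypothesis fails.

\begin{example}
  Let $X$ be a smooth complex curve of genus $g \geq 1$, let $B_1$ be a
  line bundle of degree at least $2g+1+p$, and take $\ell = 1$ and
  $\bm{w}_i = 1$ for all $i$.  By Theorem~4.a.1 in \cite{GreenI}, the
  line bundle $B_1$ satisfies $(N_p)$, so \eqref{eq:Np} gives
  $(\dagger)$.  However, $B_1$ is not regular, because
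  $H^1(\mathscr{O}_X) \neq 0$.
\end{example}

\end{document}
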